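\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Geometric Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Vol}{\mathrm{Vol}(\Delta)}
\newcommand{\Gram}{\mathrm{Gram}(\Delta)}
\newcommand{\sixj}{\bigg\{\begin{matrix} a_1 & a_2 & a_3 \\ a_4 & a_5 & a_6 \end{matrix}\bigg\}_b}

\begin{document}
\title{\bf Asymptotics of complex $b$-$6j$ symbols\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meng and Yang that expresses the asymptotics of the complex $b$-$6j$ symbols through the volume and the Gram matrix of a hyperideal hyperbolic tetrahedron. For every value of $\arg b$ the contour is a straight line, and one application of the maximum principle shows that the saddle point dominates on it. The proof also shows that, for each tetrahedron, the range in which no Geometric Hypothesis is needed extends beyond $|\arg b|\leqslant\frac{\pi}{4}.$
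\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{LMSWY}, Liu, Ming, Sun, Wu and Yang studied the $b$-$6j$ symbols, which continue analytically the $6j$-symbols of the modular double of $\mathrm U_q\mathfrak{sl}(2;\mathbb R)$ \cite{PT,TV}. For real $b,$ and for parameters determined by the dihedral angles of a truncated hyperideal tetrahedron, they proved that the symbols decay at a rate given by the volume. Results of this kind for the quantum $6j$-symbols at roots of unity are due to Costantino \cite{C} and Chen--Murakami \cite{CM}. Meng and Yang \cite{MY} then extended the formula to complex $b.$ Their proof estimates the double sine function in three ways, using the double Gamma function, an infinite product and Euler's summation formula. It then constructs and analyzes a different contour for each of the cases $0<\arg b<\frac{\pi}{4},$ $\arg b=\frac{\pi}{4}$ and $\frac{\pi}{4}<\arg b<\frac{\pi}{2},$ and it quotes the real case from \cite{LMSWY}.

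In this paper, we prove their theorem (see Theorem \ref{vol}) from one estimate of the double sine function (see Proposition \ref{EST}) and one inequality for the potential function (see Lemma \ref{key}). All values of $\arg b,$ including $0,$ are treated together.

\subsection{Complex $b$-$6j$ symbols}

Throughout, $\re b>0$ and $Q=b+b^{-1}.$ On the strip $0<\re z<\re Q,$ the \emph{double sine function} $S_b$ is the exponential of
\begin{equation}\label{defS}
\log S_b(z)\doteq\int_\Omega\frac{\sinh\big((\frac{Q}{2}-z)t\big)}{4t\sinh(\frac{bt}{2})\sinh(\frac{t}{2b})}dt,
\end{equation}
where $\Omega$ is the real line with a small detour above $0.$ Square roots of $S_b$ are taken by halving this logarithm. Given $(a_1,\dots,a_6)\in\mathbb C^6,$ put
\begin{equation}\label{tq}
\begin{split}
& t_1=a_1+a_2+a_3,\quad t_2=a_1+a_5+a_6,\quad t_3=a_2+a_4+a_6,\quad t_4=a_3+a_4+a_5,\\
& q_1=a_1+a_2+a_4+a_5,\quad q_2=a_1+a_3+a_4+a_6,\quad q_3=a_2+a_3+a_5+a_6,
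\end{split}
\end{equation}
and $q_4=2Q.$ The six-tuple is \emph{$b$-admissible} when $0<\re(q_j-t_i)<\re Q$ for all $i$ and $j.$

\begin{definition}\label{B6j}
The \emph{$b$-$6j$ symbol} of a $b$-admissible six-tuple is
\begin{equation}\label{b6j}
\sixj=\int_\Gamma F_b(u)\,d\im u,\qquad F_b(u)\doteq\frac{\prod_{i=1}^4S_b(u-t_i)\prod_{j=1}^4S_b(q_j-u)}{\prod_{i,j=1}^4S_b(q_j-t_i)^{\frac12}},
\end{equation}
where $\Gamma$ is an upward vertical line having all the $t_i$ on its left and all the $q_j$ on its right.
\end{definition}

We integrate against $d\im u,$ as in \cite{MWYY}, so that the symbol is real for real data and the fourth root in (\ref{main}) below is the positive one. Integrating against $du,$ as written in \cite{MY}, multiplies the symbol by $\ii,$ which amounts to another choice of that root.

\subsection{Asymptotics of complex $b$-$6j$ symbols}

Let $\Delta$ be a truncated hyperideal hyperbolic tetrahedron with volume $\Vol$ and dihedral angles $\theta_1,\dots,\theta_6.$ The edges are numbered so that the triples meeting at a vertex are $\{1,2,3\},$ $\{1,5,6\},$ $\{2,4,6\}$ and $\{3,4,5\}.$ The Gram matrix of $\Delta$ is
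$$\Gram=\begin{bmatrix}
1&-\cos\theta_1&-\cos\theta_2&-\cos\theta_6\\
-\cos\theta_1&1&-\cos\theta_3&-\cos\theta_5\\
-\cos\theta_2&-\cos\theta_3&1&-\cos\theta_4\\
-\cos\theta_6&-\cos\theta_5&-\cos\theta_4&1
\end{bmatrix}.$$

\begin{theorem}[{\cite[Theorem 1.3]{MY}}]\label{vol}
Let $a_k=\frac Q2\pm\frac{\theta_k}{2\pi b}$ for $k\in\{1,\dots,6\},$ with any choice of the six signs. Suppose that $b\to0$ with $\arg b$ fixed, and that either
\begin{enumerate}[(1)]
\item $|\arg b|\leqslant\frac\pi4,$ or
\item $\frac\pi4<|\arg b|<\frac\pi2$ and $\Delta$ satisfies the Geometric Hypothesis \ref{GH}.
\end{enumerate}
Then
\begin{equation}\label{main}
\sixj=\frac12\frac{e^{-\frac{\Vol}{\pi b^2}}}{\sqrt[4]{-\det\Gram}}\Big(1+O\big(b^2\big)\Big).
\end{equation}
\end{theorem}

Both cases are contained in the following statement, which is the one we prove.

\begin{theorem}\label{sector}
For every $\Delta$ there is a $p\in(1,2]$ such that, for any choice of the signs and any $\Theta<\frac{p\pi}{4},$ formula (\ref{main}) holds uniformly as $b\to0$ in the sector $|\arg b|\leqslant\Theta.$ Under the Geometric Hypothesis \ref{GH}, one can take $p=2.$
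\end{theorem}

The idea is as follows. In a coordinate $w$ centered at the saddle point, the integrand behaves like $e^{-g(w)/\pi b^2},$ where $g$ is quadratic near $0$ and linear near infinity. For $1<p\leqslant 2,$ the function $g(w)/w^p$ is therefore bounded on the right half plane. Its real part is easily seen to be nonnegative on the boundary when $p$ is close to $1,$ and for $p=2$ this is the inequality in the Geometric Hypothesis. By the maximum principle, the real part is positive inside. Hence the saddle point dominates on the line through it with direction $e^{\ii\gamma},$ where $\gamma=\frac2p\arg b.$

Besides classical analysis, we use two known results, both of which are also quoted in \cite{MY} and neither of which involves complex $b.$ They are the Murakami--Yano--Ushijima volume formula (Proposition \ref{volume}) and the reflection symmetry for real $b$ (Proposition \ref{reflection}). The latter is needed only to change the signs in case (2).

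\begin{remark}
Uniformity in $\arg b,$ under the conditions of Theorem \ref{vol}, is asserted without proof in \cite[Remark 1.4]{MY}. It is conjectured there that (\ref{main}) holds for all $\Delta$ and all $|\arg b|<\frac\pi2.$ Theorem \ref{sector} enlarges the known range, but does not settle this conjecture.
\end{remark}

\section{Double sine function and Lobachevsky function}

This section contains the only estimate of $S_b$ that we need. Let $\Lambda(x)=-\int_0^x\log|2\sin t|dt=\sum_{n\geqslant1}\frac{\sin 2nx}{2n^2}$ be the Lobachevsky function on $\mathbb R.$ On the simply connected region
$$H=\mathbb C\smallsetminus\big((-\infty,0]\cup[\pi,\infty)\big),$$
let $\log(2\sin x)$ be the branch that is real on $(0,\pi),$ and let $\mathcal L$ be the primitive of $-\log(2\sin x)$ that equals $\Lambda$ on $(0,\pi).$ The classical identity $\mathrm{Li}_2(e^{\pm2\ii x})=x^2-\pi x+\frac{\pi^2}{6}\pm2\ii\Lambda(x)$ on $(0,\pi)$ continues to
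\begin{equation}\label{Li}
\mathcal L(x)=\pm\frac{\ii}{2}\Big(x^2-\pi x+\frac{\pi^2}{6}-\mathrm{Li}_2\big(e^{\pm2\ii x}\big)\Big)\qquad\text{for }\pm\im x>0.
\end{equation}
Here $\mathrm{Li}_2(z)=\sum_{n\geqslant 1}z^n/n^2$ is continuous on the closed unit disk. Thus $\mathcal L$ extends continuously to $\mathbb R$ from either side, and both boundary values have real part $\Lambda.$

We write $\theta=\arg b$ from now on. The directions of our contours are taken from the convex set
$$\Sigma=\Big\{(\theta,\gamma)\in\mathbb R^2\ \Big|\ |\gamma|<\frac\pi2\ \text{ and }\ |2\theta-\gamma|<\frac\pi2\Big\},$$
which contains $(\theta,\theta)$ whenever $|\theta|<\frac{\pi}{2}.$ For $|\gamma|<\frac\pi2,$ consider the strip
$$H_\gamma=\big\{x_0+\ii e^{\ii\gamma}s\ \big|\ x_0\in(0,\pi),\ s\in\mathbb R\big\}\subset H.$$
If $x\in H_\theta$ and $c\in[0,1],$ then $\frac{x}{\pi b}+cb$ lies in the strip where (\ref{defS}) applies.

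\begin{proposition}\label{EST}
For $c\in[0,1],$ the function $\log S_b(\frac{x}{\pi b}+cb)$ continues holomorphically from $H_\theta$ to the union of the strips $H_\gamma$ with $(\theta,\gamma)\in\Sigma.$ At $x=x_0+\ii e^{\ii\gamma}s,$
\begin{equation}\label{est}
\log S_b\Big(\frac{x}{\pi b}+cb\Big)=-\frac{\mathcal L(x)}{\pi b^2}+\Big(c-\frac12\Big)\log(2\sin x)+O\Big(|b|^2\sqrt{1+|x|}+|b|^4\Big).
\end{equation}
The implied constant is independent of $|b|,$ $c$ and $s,$ and is locally uniform in $x_0\in(0,\pi)$ and $(\theta,\gamma)\in\Sigma.$
\end{proposition}

The proof expands (\ref{defS}) under the integral sign, as is done for the quantum dilogarithm with real parameter in \cite{AH,O}, after the standard rotation of the line of integration.

\begin{proof}
Put $X=(\pi-2x)v,$ $Y=\pi b^2v$ and $\mu=1-2c\in[-1,1].$ The substitution $t=2\pi bv$ identifies the left hand side of (\ref{est}) on $H_\theta$ with the case $\gamma=\theta$ of
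\begin{equation}\label{rot}
\int_{e^{-\ii\gamma}\Omega}\frac{\sinh(X+\mu Y)}{4v\sinh(\pi v)\sinh Y}dv.
\end{equation}

Let $(\theta,\gamma)\in\Sigma,$ $x\in H_\gamma$ and $v\in e^{-\ii\gamma}\mathbb R.$ Then $\re X=(\pi-2x_0)\re v$ and $|\re v|=|v|\cos\gamma.$ As $|\sinh\pi v|\geqslant\sinh|\pi\re v|,$ there is a $\delta>0$ with
$$\frac{e^{|\re X|}}{|\sinh\pi v|}=O\bigg(\frac{e^{-\delta|v|}}{|v|}\bigg).$$
Next, $Y$ lies on the line $e^{\ii(2\theta-\gamma)}\mathbb R,$ which is not the imaginary axis. On all of this line,
$$\frac{\cosh\mu Y}{\sinh Y}=\frac1Y+O(|Y|)\qquad\text{and}\qquad\frac{\sinh\mu Y}{\sinh Y}=\mu+O(|Y|^2),$$
by Taylor's Theorem for $|Y|\leqslant1,$ and because both quotients are bounded for $|Y|\geqslant1.$ Finally, $|\cosh X|\leqslant e^{|\re X|}$ and $|\sinh X|\leqslant\min\{1,|X|\}e^{|\re X|}\leqslant|X|^{\frac12}e^{|\re X|}.$ By the addition formula for $\sinh,$ the integrand of (\ref{rot}) is therefore
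\begin{equation}\label{split}
\frac{1}{\pi b^2}\cdot\frac{\sinh X}{4v^2\sinh\pi v}+\mu\cdot\frac{\cosh X}{4v\sinh\pi v}+O\Bigg(\bigg(|b|^2\sqrt{\frac{1+|x|}{|v|}}+|b|^4\bigg)e^{-\delta|v|}\Bigg).
\end{equation}

All three terms decay exponentially, so (\ref{rot}) is holomorphic on $H_\gamma.$ For $x\in(0,\pi)$ it is independent of $\gamma$ by Cauchy's Theorem, since the nonzero poles lie on $\ii\mathbb R\cup\ii b^{-2}\mathbb R$ and are never crossed. Any two of the strips meet in a convex set containing $(0,\pi),$ so these functions glue to the required continuation.

The last term of (\ref{split}) is meromorphic in $v,$ and by its bound has no pole at $0.$ We may thus integrate it along $e^{-\ii\gamma}\mathbb R$ without the detour, which gives the error term of (\ref{est}). For $x\in(0,\pi),$ closing the contour by half circles of radii $N+\frac12$ and summing the residues at $v=\ii,2\ii,\dots$ gives the first of the formulas
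$$\int_{e^{-\ii\gamma}\Omega}\frac{\sinh X\,dv}{4v^2\sinh\pi v}=-\sum_{n\geqslant1}\frac{\sin2nx}{2n^2}=-\mathcal L(x),\qquad \int_{e^{-\ii\gamma}\Omega}\frac{\cosh X\,dv}{4v\sinh\pi v}=-\frac12\log(2\sin x),$$
and the second follows by differentiating in $x.$ By analyticity, the two integrals equal $-\mathcal L(x)$ and $-\frac12\log(2\sin x)$ on all of $H_\gamma.$ This proves (\ref{est}).
\end{proof}

\section{Asymptotics of complex $b$-$6j$ symbols}

\subsection{Properties of the potential function}

Fix a choice of the signs, and write $\vartheta_k=\pm\theta_k$ accordingly. We use the variables of \cite{LMSWY,MY}. Let $\alpha_k=\frac{\pi+\vartheta_k}{2},$ let $\tau_1,\dots,\tau_4,\eta_1,\eta_2,\eta_3$ be the sums (\ref{tq}) with $\alpha_k$ in place of $a_k,$ and let $\eta_4=2\pi.$ Then
\begin{equation}\label{scale}
t_i=\frac{3b}{2}+\frac{\tau_i}{\pi b},\qquad q_j=2b+\frac{\eta_j}{\pi b}\qquad\text{and}\qquad\sum_{j=1}^4\eta_j-\sum_{i=1}^4\tau_i=2\pi.
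\end{equation}
The sixteen numbers $2(\eta_j-\tau_i)$ are
\begin{equation}\label{sixteen}
\pi\pm\vartheta_k\pm\vartheta_l\pm\vartheta_m,
\end{equation}
where $\{k,l,m\}$ runs over the four vertices and an odd number of the displayed signs are negative. Since $\theta_k,\theta_l,\theta_m$ are the angles of a hyperbolic triangle of truncation, their sum is less than $\pi.$ Hence $0<\eta_j-\tau_i<\pi.$ In particular, $(a_1,\dots,a_6)$ is $b$-admissible, the interval
$$I=\big(\max\{\tau_i\},\min\{\eta_j\}\big)$$
is nonempty, and all $\xi-\tau_i$ and $\eta_j-\xi$ lie in $(0,\pi)$ for $\xi\in I.$

The \emph{potential function} is
$$V(\xi)\doteq\sum_{i=1}^4\mathcal L(\xi-\tau_i)+\sum_{j=1}^4\mathcal L(\eta_j-\xi)-\frac12\sum_{i,j=1}^4\Lambda(\eta_j-\tau_i).$$
(The function $U_{\boldsymbol\alpha}$ of \cite{MY} is $-2\ii V.$) It is holomorphic on $(\mathbb C\smallsetminus\mathbb R)\cup I$ and real on $I.$ For $\xi\in\mathbb R,$ we let $V(\xi)$ denote the boundary value from above. By (\ref{Li}), $V$ is continuous on the closed upper half plane and $\re V$ is $\pi$-periodic on $\mathbb R.$ The terms in $\xi^2$ coming from (\ref{Li}) cancel, and the last identity in (\ref{scale}) gives
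\begin{equation}\label{linear}
V(\xi)=\mp2\pi\ii\xi+O(1)\qquad\text{for }\pm\im\xi>0.
\end{equation}

\begin{proposition}\label{shape}
\begin{enumerate}[(1)]
\item On $I,$ we have $V''<0,$ and $V$ has a unique critical point $\xi^*.$
\item On $\mathbb R,$ the function $\im V$ is non-increasing, and its zero set is the closure $\overline I.$
\end{enumerate}
\end{proposition}

Part (1) is in \cite{C}, and part (2) is a boundary version of \cite[Proposition 4.8]{MY}. Both can be read off from one formula.

\begin{proof}
We have $V'=-\sum_{k=1}^4\log r_k,$ with the logarithms real on $I,$ where
$$r_k(\xi)=\frac{\sin(\xi-\tau_k)}{\sin(\eta_k-\xi)}=\sin(\eta_k-\tau_k)\cot(\eta_k-\xi)-\cos(\eta_k-\tau_k)$$
and $\sin(\eta_k-\tau_k)>0.$

For (1), both $r_k$ and $r_k'$ are positive on $I,$ and $r_1r_2r_3r_4$ runs from $0$ to $+\infty$ there.

For (2), the cotangent maps the lower half plane into the upper one, so $0<\im\log r_k<\pi$ when $\im\xi>0.$ On $\mathbb R,$ away from the discrete set of zeros and poles of the $r_k,$ we thus have
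$$\frac{d}{d\xi}\im V(\xi)=-\pi\cdot\#\{k\ |\ r_k(\xi)<0\}.$$
It remains to note that $\im V=0$ on $I,$ and that some $r_k$ changes sign at each endpoint of $I.$
\end{proof}

The critical value is given by the volume formula of Murakami--Yano \cite{MuY} and Ushijima \cite{U}. For the following form of it, see \cite[Section 3]{C} or \cite[Proposition 3.11]{LMSWY}.

\begin{proposition}\label{volume}
For every choice of the signs, $V(\xi^*)=\Vol.$
\end{proposition}

The second derivative is also known (see \cite{CM} and \cite[Proposition 3.16]{LMSWY}). We include the computation, which is essentially that of the discriminant in \cite{MuY}. Let
$$P(\xi)=\prod_{i=1}^4\sin(\xi-\tau_i),\qquad R(\xi)=\prod_{j=1}^4\sin(\eta_j-\xi)\qquad\text{and}\qquad\lambda=-V''(\xi^*)>0.$$

\begin{proposition}\label{Hess}
$P(\xi^*)=R(\xi^*)>0$ and $2\lambda P(\xi^*)=\sqrt{-\det\Gram}.$
\end{proposition}

\begin{proof}
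Since $V'=\log(R/P)$ on $I,$ at $\xi^*$ we have $P=R>0$ and $\lambda P=(P-R)'.$ For $k\in\{1,2,3\},$ put $C_k=\cos\vartheta_k\cos\vartheta_{k+3}$ and $N_k=\sin\vartheta_k\sin\vartheta_{k+3}.$ When $P$ and $R$ are written as sums of cosines, the terms in $4\xi$ cancel by (\ref{scale}), and we get
$$8(P-R)=2\sum_{k=1}^3N_k+\re\Big(Ze^{\ii(2\xi-\sum_i\tau_i)}\Big),\qquad Z=\sum_{j=1}^4e^{2\ii\eta_j}-\sum_{i=1}^4e^{2\ii\tau_i}.$$
At the zero $\xi^*$ of this function, it follows that $4\big((P-R)'\big)^2=\frac14|Z|^2-\big(\sum_kN_k\big)^2.$ Now
$$\Big|\sum_je^{2\ii\eta_j}\Big|^2=4+4\sum_{k<l}(C_k-N_k)(C_l-N_l),\qquad\Big|\sum_ie^{2\ii\tau_i}\Big|^2=4+4\sum_{k<l}(C_k+N_k)(C_l+N_l);$$
and by (\ref{sixteen}), $\sum_{i,j}\cos2(\eta_j-\tau_i)=-4T,$ where $T$ is the sum of $\cos\theta_k\cos\theta_l\cos\theta_m$ over the four vertices. As $N_k^2=1-\cos^2\theta_k-\cos^2\theta_{k+3}+C_k^2,$ we obtain
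$$\big(2\lambda P(\xi^*)\big)^2=-1+\sum_{k=1}^6\cos^2\theta_k+2T-\sum_{k=1}^3C_k^2+2\sum_{k<l}C_kC_l,$$
which is the expansion of $-\det\Gram.$
\end{proof}

\subsection{The Geometric Hypothesis and the choice of the contour}

In our notation, the hypothesis of \cite[Section 4.2]{MY} reads as follows.

\begin{condition}\label{GH}
For at least one choice of the signs,
\begin{equation}\label{hyp}
\re V(\xi)\leqslant V(\xi^*)\qquad\text{for all }\xi\in\mathbb R,
\end{equation}
with equality only on $\xi^*+\pi\mathbb Z.$
\end{condition}

The condition on equality will not be used. Define
$$g(w)\doteq V(\xi^*+\ii w)-V(\xi^*).$$
Then $g(-\overline w)=\overline{g(w)}$ for $\re w\neq0,$ and by Proposition \ref{shape} (1) and (\ref{linear}),
\begin{equation}\label{ends}
g(w)=\frac\lambda2w^2+O(w^3)\ \text{ near }0,\qquad g(w)=2\pi w+O(1)\ \text{ for }\re w\geqslant0.
\end{equation}
The next proposition provides all the contours.

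\begin{proposition}\label{descent}
There is a $p\in(1,2],$ equal to $2$ if (\ref{hyp}) holds, with the following property. For each $\gamma_0\in[0,\frac\pi2)$ there is a $\kappa>0$ such that
$$\re\big(e^{-\ii p\gamma}g(w)\big)\geqslant\kappa\min\big\{|w|,|w|^2\big\}$$
whenever $|\gamma|\leqslant\gamma_0$ and $w\in e^{\ii\gamma}\mathbb R.$
\end{proposition}

It rests on the following lemma, in which $w^p$ is the principal branch.

\begin{lemma}\label{key}
There is a $p\in(1,2],$ equal to $2$ if (\ref{hyp}) holds, such that
$$\re\frac{g(w)}{w^p}>0\qquad\text{for }\re w>0.$$
\end{lemma}

\begin{proof}
Let $p\in(1,2]$ and $h(w)=g(w)/w^p.$ By (\ref{ends}), $h$ is continuous on the closed right half plane, tends to $0$ at infinity, and is not constant. By the maximum principle for $-\re h,$ it is enough to arrange that $\re h(\ii y)\geqslant0$ for all real $y\neq0.$ Put $\xi=\xi^*-y.$ Proposition \ref{shape} (2) gives $y\im V(\xi)\geqslant0,$ so that
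\begin{equation}\label{boundary}
|y|^p\re h(\ii y)=\Big|\cos\frac{p\pi}{2}\Big|\Big(V(\xi^*)-\re V(\xi)\Big)+\sin\frac{p\pi}{2}\,\big|\im V(\xi)\big|.
\end{equation}
This is nonnegative at every $\xi$ with $\re V(\xi)\leqslant V(\xi^*).$ If (\ref{hyp}) holds, we may therefore take $p=2.$

In general, $V<V(\xi^*)$ on $\overline I\smallsetminus\{\xi^*\}$ by strict concavity, so $\re V\leqslant V(\xi^*)$ on some open interval $J\supset\overline I.$ On $\mathbb R\smallsetminus J,$ the function $|\im V|$ has a positive lower bound by Proposition \ref{shape} (2), while $\re V$ is bounded by periodicity. Hence (\ref{boundary}) is nonnegative there too, once $p$ is close enough to $1.$
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Take $p$ from Lemma \ref{key}. Replacing $(w,\gamma)$ by $(-\overline w,-\gamma)$ changes neither side of the inequality, so we may assume that $w=se^{\ii\gamma}$ with $s>0.$ The quotient
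$$\frac{\re\big(e^{-\ii p\gamma}g(w)\big)}{\min\{s,s^2\}}=\frac{s^p}{\min\{s,s^2\}}\re\frac{g(w)}{w^p}$$
is continuous and positive. By (\ref{ends}), it tends to $\frac\lambda2\cos((2-p)\gamma)$ as $s\to0$ and to $2\pi\cos((p-1)\gamma)$ as $s\to\infty,$ uniformly in $\gamma.$ Both cosines are at least $\cos\gamma_0,$ so the quotient has a positive lower bound by compactness.
\end{proof}

\subsection{Proof of Theorems \ref{vol} and \ref{sector}}

The Geometric Hypothesis concerns one choice of the signs. To pass to the others, we will use the following symmetry for real $b$ (see also \cite{TV}).

\begin{proposition}[{\cite[Proposition 3.4]{LMSWY}}]\label{reflection}
For $b\in(0,1),$ the $b$-$6j$ symbol of a $b$-admissible six-tuple is unchanged when any one entry $a_k$ is replaced by $Q-a_k.$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sector}]
\emph{Step 1. The integrand.} Let $c\in(0,\frac12),$ $\xi_0\in I$ and $(\theta,\gamma)\in\Sigma,$ and consider the line
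\begin{equation}\label{line}
u=\Big(\frac32+c\Big)b+\frac{\xi}{\pi b},\qquad\xi=\xi_0+\ii w,\qquad w\in e^{\ii\gamma}\mathbb R.
\end{equation}
For $\gamma=\theta,$ these are exactly the vertical lines $\Gamma$ of Definition \ref{B6j}, since each such $\Gamma$ crosses the segment joining the rightmost $t_i$ to the leftmost $q_j.$ By (\ref{scale}),
$$u-t_i=\frac{\xi-\tau_i}{\pi b}+cb,\qquad q_j-u=\frac{\eta_j-\xi}{\pi b}+\Big(\frac12-c\Big)b,\qquad q_j-t_i=\frac{\eta_j-\tau_i}{\pi b}+\frac b2.$$
Applying Proposition \ref{EST} to each factor, we see that $F_b$ continues holomorphically to the lines (\ref{line}), and that on them
\begin{equation}\label{F}
F_b(u)=A(\xi)\exp\bigg(-\frac{V(\xi)}{\pi b^2}+O\Big(|b|^2\sqrt{1+|w|}+|b|^4\Big)\bigg),\qquad A=(16P)^{c-\frac12}(16R)^{-c},
\end{equation}
with the powers positive on $I.$ The function $A$ is bounded on the line, because the exponents are negative and the line stays away from the zeros of the sines. By (\ref{linear}),
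$$\re\frac{V(\xi)}{\pi b^2}=\frac{2|w|\cos(2\theta-\gamma)+O(1)}{|b|^2}.$$
Hence $F_b$ decays exponentially along (\ref{line}), locally uniformly in $b,$ $c,$ $\xi_0$ and $\gamma.$ So the integral (\ref{b6j}) converges and is holomorphic in $b$ on $\re b>0;$ and by Cauchy's Theorem it is independent of $\Gamma$ and equals $\frac1\ii\int F_b(u)du$ along any of the lines (\ref{line}).
\medskip

\emph{Step 2. The signs.} Changing the $k$-th sign replaces $a_k$ by $Q-a_k.$ By Proposition \ref{reflection} and the holomorphy in $b,$ the symbol is independent of the signs for all $\re b>0.$ We may thus fix any one choice. Under the Geometric Hypothesis \ref{GH}, we fix one that satisfies (\ref{hyp}).
\medskip

\emph{Step 3. Laplace's method.} Let $p$ be given by Proposition \ref{descent}, let $|\theta|\leqslant\Theta<\frac{p\pi}{4}$ and $|b|\leqslant1,$ and put $\gamma_0=\frac{2\Theta}{p}<\frac\pi2.$ In (\ref{line}), take
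$$c=\frac14,\qquad\xi_0=\xi^*\qquad\text{and}\qquad\gamma=\frac{2\theta}{p}.$$
Then $|\gamma|\leqslant\gamma_0$ and $|2\theta-\gamma|=(p-1)|\gamma|\leqslant\gamma_0,$ so $(\theta,\gamma)$ stays in a compact subset of $\Sigma,$ and all the estimates below are uniform in $\theta.$ Substituting $w=bz$ in (\ref{F}), we get
\begin{equation}\label{z}
\sixj=\frac{e^{-\frac{V(\xi^*)}{\pi b^2}}}{\pi}\int_{e^{\ii(\gamma-\theta)}\mathbb R}A(\xi^*+\ii bz)\exp\bigg(-\frac{g(bz)}{\pi b^2}+O\Big(|b|^2(1+|z|)\Big)\bigg)dz.
\end{equation}

Suppose first that $|z|\geqslant|b|^{-\frac13}.$ Since $b^2=|b|^2e^{\ii p\gamma},$ Proposition \ref{descent} gives
$$\re\frac{g(bz)}{b^2}\geqslant\kappa\min\bigg\{\frac{|z|}{|b|},|z|^2\bigg\}\geqslant\kappa|b|^{-\frac13}|z|.$$
For small $b,$ the integrand is then $O(e^{-|z|}),$ and this part of the integral is $O\big(e^{-|b|^{-1/3}}\big).$

For $|z|\leqslant|b|^{-\frac13},$ we have $|bz^3|\leqslant1$ and $|bz|\leqslant|b|^{\frac23}.$ By Taylor's Theorem, the integrand equals
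$$A(\xi^*)e^{-\frac{\lambda z^2}{2\pi}}\Big(1+b\big(k_1z+k_3z^3\big)+O\big(|b|^2(1+|z|^6)\big)\Big)$$
for some constants $k_1$ and $k_3.$ The odd terms integrate to zero. As $|\gamma-\theta|=(1-\frac p2)|\gamma|\leqslant\frac{\gamma_0}{2}<\frac\pi4,$ the Gaussian decays uniformly along the line, and its integral over the whole line is $\pi\sqrt{2/\lambda}.$

Therefore the integral in (\ref{z}) is $\pi A(\xi^*)\sqrt{2/\lambda}\,\big(1+O(b^2)\big).$ By Proposition \ref{Hess}, $A(\xi^*)=(16P(\xi^*))^{-\frac12}$ and
$$A(\xi^*)\sqrt{\frac2\lambda}=\frac{1}{\sqrt{8\lambda P(\xi^*)}}=\frac{1}{2\sqrt[4]{-\det\Gram}}.$$
Together with Proposition \ref{volume}, this gives (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{vol}]
Apply Theorem \ref{sector} with $\Theta=|\arg b|.$ The condition $\Theta<\frac{p\pi}{4}$ holds in case (1) because $p>1,$ and in case (2) because $p=2.$
\end{proof}

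\begin{remark}
When $p=2$ we have $\gamma=\theta,$ so under the Geometric Hypothesis the contour used above is one of the vertical lines of Definition \ref{B6j}, and no deformation takes place.
\end{remark}

\end{document}
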